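# Phase limitations of O'Shea–Zames–Falb multipliers: any number of frequencies, a complete harmonic test, and strict conservatism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heath, Carrasco and Zhang gave a phase condition at two rationally related frequencies that excludes continuous-time O'Shea–Zames–Falb (OZF) multipliers. We extend it, in closed form, to every integer relation among any number of frequencies. The new condition is exact on frequency sets with a single relation, and each additional frequency makes it strictly stronger. We then show that tests on uniform harmonic grids converge to the exact multiplier margin whenever that margin is below the Nyquist gain. Finally, for every stable strictly proper rational plant in that situation, we prove that the absolute stability margin is strictly larger than the multiplier margin. This disproves the continuous-time Carrasco conjecture.

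## 1. Setting and results

### 1.1 Setting

Consider the Lurye loop $y=r-G\phi(y)$, where $G$ is real, causal, stable and LTI, and $\phi:\mathbb R\to\mathbb R$ has $\phi(0)=0$ and slopes in $[0,k]$. The loop is *stable* if $r\in L_2$ implies $y\in L_2$. We write $G(\omega)$ for the frequency response at $s=j\omega$, and $\angle$ for the principal argument.

We treat two cases in parallel. In the *general case*, put $\Sigma=\{1\}$. In the *odd case*, where $\phi$ is required to be odd, put $\Sigma=\{\pm1\}$. For $g=(\sigma,t)$ in the group $\Sigma\times\mathbb R$, let $\chi_g(\omega)=\sigma e^{-j\omega t}$. An OZF *multiplier* [1] is a function

$$M(\omega)=a+\int(1-\chi_g(\omega))\,d\nu(g), \tag{1}$$

where $a\ge0$ and $\nu$ is a finite positive measure on $\{t\neq0\}$ consisting of a density and atoms. The two cases give the classes $\mathcal M$ and $\mathcal M_{\rm odd}$ of [2]. Note that $\operatorname{Re}M\ge0$. The multiplier is *suitable* for $H$ if $\inf_\omega\operatorname{Re}(MH)>0$.

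Put $H_k=1/k+G$ and define:

- $k_{ZF}$, the supremum of the $k$ for which $H_k$ has a suitable multiplier;
- $k_{AS}$, the supremum of the $k$ for which the loop is stable for all admissible $\phi$;
- $k_N$, the Nyquist gain, which is the infimum of the $k>0$ for which $H_k$ vanishes at a real frequency.

Then $k_{ZF}\le k_{AS}\le k_N$, the first inequality being the Zames–Falb theorem. Also

$$H_k(\omega)\notin(-\infty,0]\quad\text{for all }\omega,\text{ if }k<k_N. \tag{2}$$

### 1.2 Previous results

The main theorem of Heath, Carrasco and Zhang [2] says that $G$ has no suitable multiplier if

$$|b\angle G(a\omega_0)-a\angle G(b\omega_0)|>(a+b-p)\pi \tag{3}$$

for some $\omega_0$ and coprime positive integers $a,b$. Here $p=1/2$ in the odd case with $a+b$ odd, and $p=1$ otherwise. They show that (3) is a limit of the interval conditions of Megretski and of Wang, Carrasco and Heath [3]. The later paper [4] treats a subclass of multipliers.

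The duality test of Jönsson and Laiou [5] allows more frequencies, but it needs a search over frequencies and weights. Whether there is a systematic procedure with more points is left open in [2]. In discrete time, linear programming tests were developed by Zhang, Carrasco and Heath [6], and Kharitenko and Scherer [7] proved an approximate converse.

The Carrasco conjecture, also discussed in [2], asserts that $k_{AS}=k_{ZF}$. Kharitenko and Scherer [7] proved a discrete-time version for loops lifted to higher dimension. Kharitenko [8] recently disproved the scalar *discrete-time* conjecture, using a computed certificate for one plant. I know of no earlier resolution in continuous time.

### 1.3 New results

**Theorem 1 (all integer relations).** Let $\omega_1,\dots,\omega_n$ be nonzero real numbers, repetitions allowed, with $\sum\omega_i=0$. Let $p=1/2$ in the odd case with $n$ odd, and $p=1$ otherwise.

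**(a)** Every multiplier that is nonzero at these frequencies satisfies $|\sum_i\angle M(\omega_i)|\le(n/2-p)\pi$. Consequently $G$ has no suitable multiplier if

$$\Big|\sum_{i=1}^n\angle G(\omega_i)\Big|\ge(n-p)\pi. \tag{4}$$

**(b)** Suppose the list consists of $n_l$ copies of $\Omega_l$ for $1\le l\le N$, and every integer relation among the $\Omega_l$ is an integer multiple of $(n_l)$. Suppose also that $G(\Omega_l)\notin(-\infty,0]$. If (4) fails, then some multiplier $M=1-\chi_g$ has $\operatorname{Re}(MG)>0$ at every $\Omega_l$.

**(c)** For every $N\ge3$ there is a stable proper rational $G$ with the following properties, in both cases. Condition (4) with $n=N$ excludes multipliers for $H_k$ for all large $k$. But for every $k>0$ and every set of $N-1$ frequencies, some multiplier has $\operatorname{Re}(MH_k)>0$ on that set.

Taking $b$ copies of $a\omega_0$ and $a$ copies of $-b\omega_0$ recovers (3). The simplest new instance, in the general case, is that no multiplier exists if $\angle G\ge120^\circ$ at $\omega_1$ and $\omega_2$, and $\angle G\le-120^\circ$ at $\omega_1+\omega_2$. The ratio $\omega_1/\omega_2$ is arbitrary. By (c), condition (4) can give a finite bound on $k_{ZF}$ when (3) gives no bound at all.

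Several simultaneous relations are handled by the next test. A *harmonic certificate* for $(k,h,N)$ is a nonzero vector $\lambda\in[0,\infty)^N$ with

$$\sum_{m=1}^N\lambda_m\operatorname{Re}\big[(1-\sigma e^{-jmx})H_k(mh)\big]\le0\qquad(x\in\mathbb R,\ \sigma\in\Sigma). \tag{5}$$

A certificate excludes suitable multipliers for $H_k$ [2, Theorem 1]. By the Fejér–Riesz theorem, finding one is a semidefinite feasibility problem. We prove a converse, in which no search for frequencies is needed.

**Theorem 2 (harmonics are complete).** Let $G(\omega)$ be continuous and tend to $0$ at infinity, and suppose $k_{ZF}<k_N$. For every $k>k_{ZF}$ there are $h_0,\Omega>0$ such that a certificate exists whenever $0<h\le h_0$ and $Nh\ge\Omega$. Thus the upper bounds given by (5) converge to $k_{ZF}$ as $h\to0$ and $Nh\to\infty$.

**Theorem 3 (strict conservatism).** Let $G$ be stable, rational and strictly proper. In both the general and the odd case,

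$$k_{ZF}<k_N\quad\Longrightarrow\quad k_{ZF}<k_{AS}.$$

Moreover, under this hypothesis, for some $k>k_{ZF}$ the $L_2$ gain is bounded uniformly over all admissible $\phi$ with slopes in $[0,k]$.

So for these plants the OZF margin is exact if and only if it equals the Nyquist gain. The proof gives no explicit size for the gap, and it does not cover plants with delay.

**Example.** O'Shea's plant $s^2/(s^2+s/2+1)^2$ (see [2, Example 2]) has phase $\pi-2\angle(1-\omega^2+j\omega/2)\in(-\pi,\pi)$ for $\omega>0$. Hence $k_N=\infty$. For five copies of $1/3$ and one copy of $-5/3$,

$$\sum\angle G(\omega_i)=6\pi-10\arctan\tfrac3{16}-2\arctan\tfrac{15}{32}>6\pi-\tfrac{45}{16}>5\pi .$$

This persists for $H_k$ when $k$ is large, so $k_{ZF}<\infty$ by Theorem 1. By Theorem 3, this plant is a counterexample to the Carrasco conjecture in both cases.

## 2. Proof of Theorem 1

We use a weighted discrete Wirtinger inequality. Inequalities of this type are known (compare [9, 10]); we include a proof.

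**Lemma 4.** If $n\ge2$, $\alpha_i>0$, $\sum\alpha_i=\pi$ and $\sum x_i\in2\pi\mathbb Z$, then

$$\sum_i\big[\cot\alpha_i\,(1-\cos x_i)-\sin x_i\big]\ge0 .$$

*Proof.* Put $s_i=\sum_{l\le i}\alpha_l$ and $z_i=\exp\big(j\sum_{l\le i}(\alpha_l-x_l)\big)$, so that $z_0=1$ and $z_n=-1$. On each $[s_{i-1},s_i]$, let $z$ solve $z''=-z$ with endpoint values $z_{i-1},z_i$. Integration by parts gives

$$\int_{s_{i-1}}^{s_i}(|z'|^2-|z|^2)=\frac{2\cos\alpha_i-2\cos(\alpha_i-x_i)}{\sin\alpha_i},$$

which is twice the $i$th summand. The extension $z(s+\pi)=-z(s)$ is continuous and has only odd harmonics. By Parseval, $\int_0^\pi|z'|^2\ge\int_0^\pi|z|^2$. ∎

**Part (a).** We claim that whenever $\alpha_i>0$ and $\sum\alpha_i=p\pi$,

$$\sum_i\big[\cot\alpha_i\operatorname{Re}M(\omega_i)-\operatorname{Im}M(\omega_i)\big]\ge0. \tag{6}$$

First let $p=1$. By linearity it suffices to check the terms of (1).

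- For $1-e^{-j\omega t}$, apply Lemma 4 with $x_i=\omega_it$.
- For $1+e^{-j\omega t}$, which occurs only when $n$ is even, use $x_i=\omega_it+\pi$.
- For the constant term we need $\sum\cot\alpha_i\ge0$. At most one cotangent is negative, and any two have a nonnegative sum because $\alpha_i+\alpha_l\le\pi$.

For $p=1/2$, list each pair $(\omega_i,\alpha_i)$ twice and apply the case $p=1$. This proves (6).

Put $\delta_i=\pi/2-\angle M(\omega_i)\in[0,\pi]$. If $\sum\delta_i<p\pi$, choose $\alpha_i>\delta_i$ with sum $p\pi$. The $i$th term of (6) is then $|M(\omega_i)|\sin(\delta_i-\alpha_i)/\sin\alpha_i<0$, a contradiction. Hence $\sum\angle M(\omega_i)\le(n/2-p)\pi$. Negating all the frequencies gives the lower bound.

A suitable $M$ satisfies $|\angle M+\angle G|<\pi/2$ at each frequency. Summing shows that (4) fails.

**Part (b).** Let $\theta_l=\angle G(\Omega_l)\in(-\pi,\pi)$, with positive and negative parts $\theta_l^\pm$. For $0<\delta<\pi$, the number $1-e^{2j\delta}$ has argument $\delta-\pi/2$. Its product with $G(\Omega_l)$ therefore has positive real part for $\delta\in(\theta_l^-,\pi-\theta_l^+)$. As the $\delta_l$ range over these intervals, $\sum n_l\delta_l$ fills the interval

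$$I=\Big(\sum n_l\theta_l^-,\ n\pi-\sum n_l\theta_l^+\Big).$$

Let $m=\sum_{\theta_l<0}n_l$. If $0<m<n$, then $m\pi\in I$. If $m=0$, the failure of (4) gives $p\pi\in I$. If $m=n$, it gives $(n-p)\pi\in I$. So we can arrange that $\sum n_l\delta_l\in p\pi\mathbb Z$.

By Kronecker's theorem, the line $(\Omega_lt)_l$ is dense, modulo $2\pi$, in $\{x:\sum n_lx_l\in2\pi\mathbb Z\}$. If $\sum n_l\delta_l\in\pi\mathbb Z$, approximate $x_l=-2\delta_l$ and use $1-e^{-j\omega t}$. Otherwise we are in the odd case with $n$ odd. Then approximate $x_l=\pi-2\delta_l$ and use $1+e^{-j\omega t}$.

**Part (c).** Choose $\omega_1,\dots,\omega_N$ with sum zero such that any $N-1$ of them are rationally independent. Put $\eta=\pi/(8N)$. By Kronecker's theorem there are multipliers $M_l=1-\rho e^{-j\omega t_l}$, with $0<\rho<1$, such that $\angle M_l(\omega_i)<-\pi/2+\eta$ for all $i\ne l$.

These inequalities persist on small intervals $I_i$ around $\omega_i$, chosen so that the $2N$ intervals $\pm I_i$ are disjoint. Choose $0<\gamma<\eta$ with $|\angle M_l|\le\pi/2-2\gamma$ everywhere.

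Let $P$ be continuous, odd and supported in $\bigcup\pm I_i$, with $0\le P\le P(\omega_i)=\pi-3\eta$ on $I_i$. There is a stable rational $G$, nonzero at all frequencies, with $|\angle G-P|<\gamma$. Indeed, by density of sine polynomials, $P$ is uniformly approximated by $\operatorname{Im}F$ with $F$ a real polynomial in $(1-s)/(1+s)$. Take for $G$ a sufficiently long partial sum of the series for $e^F$.

Now $\sum\angle G(\omega_i)>N(\pi-4\eta)=(N-\frac12)\pi$, so (4) holds for $H_k$ when $k$ is large.

On the other hand, $|\angle M_l+\angle G|<\pi/2$ outside $I_l\cup-I_l$. So $\operatorname{Re}(M_lH_k)>0$ there for every $k>0$. Any $N-1$ frequencies miss one of these $N$ sets. ∎

## 3. Limits of multipliers and proof of Theorem 2

Normalised multipliers need not converge to a multiplier, so we enlarge the class using the Lévy–Khintchine form [11]. Put

$$w(1,t)=\frac{t^2}{1+t^2},\quad \vartheta(1,t)=\frac{t}{1+t^2},\quad w(-1,t)=1,\quad \vartheta(-1,t)=0 .$$

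A *generalised multiplier* is a function

$$M(\omega)=a+jq\omega+b\omega^2+\int\big(1-\chi_g(\omega)-j\omega\vartheta(g)\big)\,d\nu(g), \tag{7}$$

where $a,b\ge0$, $q\in\mathbb R$, and $\nu$ is a positive measure on $\{t\ne0\}$ with $\int w\,d\nu<\infty$.

The kernel $K=(1-\chi_g-j\omega\vartheta)/w$ is bounded by a constant times $1+\omega^2$. It extends continuously to $t=0$, with value $\omega^2/2$ at $(1,0)$ and $2$ at $(-1,0)$. In particular $M$ is continuous. Taking real parts shows that $M\equiv0$ only when $a,q,b,\nu$ all vanish.

Call $M$ *feasible at $k$* if $M\not\equiv0$ and $\operatorname{Re}(MH_k)\ge0$ on $\mathbb R$. Throughout this section $G$ is continuous and tends to zero at infinity.

**Lemma 5.** Let $k_n\to k\in(0,\infty)$, $h_n\to0$ and $N_nh_n\to\infty$. Suppose that multipliers $M_n$ satisfy $\operatorname{Re}(M_nH_{k_n})\ge0$ at $mh_n$ for $|m|\le N_n$, strictly for $m\neq0$. Then some generalised multiplier is feasible at $k$.

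*Proof.* Reduce the delays of $M_n$ modulo $2\pi/h_n$ so that $|t|\le\pi/h_n$. This does not change the values on the grid. Write $M_n$ in the form (7), and scale it so that $a_n+|q_n|+\int w\,d\nu_n=1$. Along a subsequence, $a_n\to a'$, $q_n\to q$, and $w\nu_n\to\rho$ weakly on $\Sigma\times[-\infty,\infty]$.

Define $M$ by (7), with $\nu=\rho/w$ on $0<|t|<\infty$ and

$$b=\tfrac12\rho\{(1,0)\},\qquad a=a'+2\rho\{(-1,0)\}+\rho\{|t|=\infty\}.$$

These data are not all zero, so $M\not\equiv0$.

For continuous compactly supported $f$, put $S_nf=h_n\sum_mf(mh_n)$. We claim that $S_n(fM_n)\to\int fM$. By the Riemann–Lebesgue lemma, $g\mapsto\int fK(\cdot,g)$ extends continuously to $t=\pm\infty$, with value $\int f$. So it suffices to show that

$$S_n(fK(\cdot,g))-\int fK(\cdot,g)\to0\quad\text{uniformly for }|t|\le\pi/h_n .$$

For $|t|\le T$ this follows from uniform continuity. For $T\le|t|\le\pi/h_n$ and smooth $f$, summation by parts gives

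$$|S_n(f\chi_g)|\le \frac{h_n\operatorname{Var}f}{|1-e^{-jh_nt}|}\le\frac{\pi\operatorname{Var}f}{2T}.$$

In that range both terms are therefore close to $\int f$ when $T$ and $n$ are large. Uniform approximation handles general $f$, and the claim follows.

Apply the claim to $f_0G$ and to $f_0$, where $f_0\ge0$. This gives $\int f_0\operatorname{Re}(MH_k)\ge0$ for every such $f_0$. ∎

**Lemma 6.** Let $M$ be feasible at $k<k_N$.

1. If $M(\omega_0)=0$, then $\operatorname{Re}H_k(\omega_0)\ge0$.
2. $k\le k_{ZF}$.
3. If $k_{ZF}<k_N$, then $\operatorname{Re}(MH_k)\not\equiv0$.

*Proof.* Write $H=H_k$.

(1) For $\omega_0=0$, use (2). For $\omega_0\ne0$, the equation $\operatorname{Re}M(\omega_0)=0$ forces $a=b=0$ and $\chi_g(\omega_0)=1$ for $\nu$-almost every $g$. So $\nu$ is carried by $t\in(\pi/\omega_0)\mathbb Z\setminus\{0\}$ and is finite. The remaining linear term vanishes because $M(\omega_0)=0$. Hence

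$$M(\omega_0+\delta)=\int(1-e^{-j\delta t})\,d\nu,\qquad\nu\ne0. \tag{8}$$

In particular, $M$ is periodic, $\operatorname{Re}M$ vanishes on no interval, and $M(\omega_0-\delta)=\overline{M(\omega_0+\delta)}$.

Let $e^{j\beta}$ be a limit of $M/|M|$ along a sequence tending to $\omega_0$. Then $\cos\beta\ge0$ and $\operatorname{Re}(e^{\pm j\beta}H(\omega_0))\ge0$. If $\operatorname{Re}H(\omega_0)<0$, these inequalities force $\cos\beta=0$ and then $\operatorname{Im}H(\omega_0)=0$. This contradicts (2).

(2) Fix $k'<k$. Put $H'=H_{k'}$ and $Q=\{\operatorname{Re}H'\le0\}$, a compact set. We have

$$\operatorname{Re}(MH')=\operatorname{Re}(MH)+(1/k'-1/k)\operatorname{Re}M\ge0 .$$

On $Q$ we have $\operatorname{Re}H<0$ and $\operatorname{Im}H\ne0$. Equality at a point of $Q$ would therefore force $M=0$ there, contradicting part 1. So for small $\varepsilon>0$, the function $M_1=M+\varepsilon(1+\omega^2)$ satisfies $\operatorname{Re}(M_1H')>0$ everywhere.

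For $s>0$, the function $e^{-sM_1}$ is the Fourier transform of a real $L_1$ function of norm at most one, which is nonnegative in the general case. This follows from the Lévy–Khintchine theorem. The Gaussian factor supplies the density, and the finite part of $\nu$ with $\sigma=-1$ is handled by the exponential series. The same then holds for $\lambda/(\lambda+M_1)=\int_0^\infty\lambda e^{-\lambda s}e^{-sM_1}ds$, for any $\lambda>0$. Thus

$$M_2=\lambda\Big(1-\frac{\lambda}{\lambda+M_1}\Big)=\frac{\lambda^2M_1+\lambda|M_1|^2}{|\lambda+M_1|^2}$$

is an ordinary multiplier.

The last expression shows that $\operatorname{Re}(M_2H')>0$ off $Q$. The same holds on $Q$ for large $\lambda$, since $M_2\to M_1$ uniformly there. Because $H'\to1/k'$ at infinity, adding a small positive constant to $M_2$ makes it suitable for $H'$. Hence $k'\le k_{ZF}$.

(3) Suppose $\operatorname{Re}(MH)\equiv0$. Then $M=jc\overline H$ with $c$ real and continuous, and $c\operatorname{Im}H=\operatorname{Re}M\ge0$.

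If $\operatorname{Im}H$ does not change sign on $(0,\infty)$, one of $\pm j\omega$ is feasible at every gain. Part 2 then gives $k_{ZF}=k_N$, contrary to assumption.

Otherwise $c$, and hence $M$, vanishes at some $\omega_0>0$. By (8), $M$ is periodic and $\operatorname{Re}M(\omega)>0$ for some $\omega$. Along translates of $\omega$ by periods, $\operatorname{Re}(MH)\to\operatorname{Re}M(\omega)/k>0$. This is a contradiction. ∎

**Proof of Theorem 2.** A certificate remains valid when $k$ increases, so assume $k_{ZF}<k<k_N$. If the theorem fails, there are grids with $h_n\to0$ and $N_nh_n\to\infty$ that have no certificate.

For each such grid, the convex hull of the vectors $\big(\operatorname{Re}[(1-\chi_g)H_k](mh_n)\big)_{m=1}^{N_n}$ meets the open positive orthant. Otherwise a separating hyperplane would be a certificate. So some multiplier $M_n$ has $\operatorname{Re}(M_nH_k)>0$ on the grid.

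Conjugate symmetry covers negative $m$, and (2) covers $m=0$. Lemmas 5 and 6(2) now give $k\le k_{ZF}$, a contradiction. ∎

## 4. Proof of Theorem 3

We have $0<k_{ZF}<\infty$. Scale $G$ so that $k_{ZF}=1<k_N$, and put $H=1+G$. Lemma 5, applied to suitable multipliers at gains $k_n\uparrow1$, gives a generalised multiplier $M$ feasible at $1$. Fix it, together with its data $a,q,b,\nu$.

Take a minimal realisation $C(sI-A)^{-1}B$ of $G$ on $\mathbb R^d$. By (2) and continuity of eigenvalues, $A-\kappa BC$ is Hurwitz for $0\le\kappa\le1$. Let $\Phi$ be the set of admissible $\phi$ with slopes in $[0,1]$. It is compact under locally uniform convergence.

We shall prove that, for some constant $c$,

$$\|y\|\le c\,\|y+G\phi(y)\|\qquad(\phi\in\Phi,\ y\in L_2(\mathbb R)). \tag{9}$$

This suffices, by the standard homotopy argument [12]. Indeed, choose $\varepsilon>0$ with $c\varepsilon\|G\|\le1/2$. If $\phi$ has slopes in $[0,1+\varepsilon]$, comparison with $\phi/(1+\varepsilon)$ gives (9) with constant $2c$. So whenever the loop with $\lambda\phi$ is stable, for $0\le\lambda\le1$, its gain is at most $2c$. By the small gain theorem, stability then extends to all $\lambda'\in[0,1]$ with $2c(1+\varepsilon)\|G\||\lambda'-\lambda|\le1/2$. Finitely many steps lead from $\lambda=0$ to $\lambda=1$.

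If (9) fails, we construct a random solution of the unforced loop on which the multiplier inequalities are equalities. We then show that no such solution exists.

### 4.1 Trajectories and cells

A *trajectory* is a solution on $\mathbb R$ of $\xi'=A\xi-B\phi(C\xi)$, with $\phi\in\Phi$. These vector fields have a common Lipschitz constant $L$. Write

$$\psi=\mathrm{id}-\phi,\qquad y=C\xi,\qquad u=\phi(y),\qquad x=\psi(y).$$

For $g=(\sigma,t)$, put $(g\xi)(s)=\sigma\xi(s-t)$. This is again a trajectory for $\phi$.

Call a maximal open interval on which $\phi$ is constant a *flat cell*. Call a maximal open interval on which $\psi$ is constant a *steep cell*. Regard each remaining point as a singleton cell. The cells partition $\mathbb R$, symmetrically if $\phi$ is odd, and $\phi$ is affine on the closure of each cell. Let $\mathcal E$ be the countable set of endpoints of open cells. Define

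$$D(v,v')=\int_v^{v'}(\phi(z)-\phi(v))\,\psi'(z)\,dz\ \ge0 .$$

**Lemma 7.** $D$ vanishes on pairs in the same cell. Conversely, suppose $v,v'\notin\mathcal E$ and $D(v,v')=0$. Then either $v,v'$ lie in the same cell, or $v$ lies in a flat cell and $v'$ in a steep cell.

*Proof.* The first statement is clear. For the second, let $v\ne v'$, and let $v''$ be the last point on the segment from $v$ to $v'$ at which $\phi=\phi(v)$. Then $\phi$ is constant between $v$ and $v''$. The equation $D=0$ forces $\psi$ to be constant between $v''$ and $v'$. The three cases $v''=v'$, $v''=v$, and $v''$ strictly between them give the claim. ∎

**Lemma 8.** Let $\xi$ be a nonzero trajectory.

1. Every level set of $y$ is countable.
2. If $\liminf_{s\to-\infty}|\xi(s)|<\infty$, then neither $u$ nor $x$ is constant. In particular, $y$ does not lie almost everywhere in one cell.

*Proof.* An equilibrium $z$ satisfies $(A-\kappa BC)z=0$ for some $\kappa\in[0,1]$, so $z=0$. Hence $\xi'$ never vanishes.

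(1) On $S=\{y=v\}$, the $C^1$ function $\zeta=A\xi-B\phi(v)$ satisfies $\zeta=\xi'$ and $\zeta'=A\zeta$. A $C^1$ function that is constant on a set has zero derivative at all but countably many points of that set. Starting from $y$ and iterating, we get $CA^m\zeta=0$ for $0\le m<d$ at all but countably many points of $S$. At any such point, observability gives $\xi'=0$, which is impossible. So $S$ is countable.

(2) If $u$ or $x$ is constant, then $\xi'$ is a nonzero solution of $\zeta'=(A-\kappa BC)\zeta$ with $\kappa\in\{0,1\}$. So $L|\xi|\ge|\xi'|\to\infty$ as $s\to-\infty$. ∎

### 4.2 Ensembles

For $\lambda>0$ put $\phi^\lambda(v)=\lambda\phi(v/\lambda)$. Call a continuous function $f$ on $\mathbb R^d\times\Phi$ *homogeneous* if $f(\lambda z,\phi^\lambda)=\lambda^2f(z,\phi)$. Let $Z_t(z,\phi)$ be the flow. It is continuous and satisfies $Z_t(\lambda z,\phi^\lambda)=\lambda Z_t(z,\phi)$.

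An *ensemble* is a compactly supported probability measure on $(\mathbb R^d\setminus\{0\})\times\Phi$ such that

$$\mathbb Ef(Z_t(z,\phi),\phi)=\mathbb Ef(z,\phi)\quad\text{for all }t\text{ and all homogeneous }f. \tag{10}$$

For example, a nonzero periodic trajectory started at a uniformly random time is an ensemble.

**Lemma 9.** If (9) fails, an ensemble exists.

*Proof.* We use a weighted Krylov–Bogolyubov average. Take $y_n,\phi_n$ such that $r_n=y_n+G\phi_n(y_n)$ satisfies $\|r_n\|/\|y_n\|\to0$. Put

$$\xi_n(t)=-\int_0^\infty e^{As}B\phi_n(y_n(t-s))\,ds .$$

Then $y_n=C\xi_n+r_n$ and $\xi_n'=A\xi_n-B\phi_n(C\xi_n)+e_n$, with $\|e_n\|\le|B|\|r_n\|$. After rescaling the signals and $\phi_n$, we have $\|\xi_n\|=1$ and $\|e_n\|\to0$.

Let $P_n$ be the image of $|\xi_n(s)|^2ds$ under the map $s\mapsto\big(\xi_n(s)/|\xi_n(s)|,\ \phi_n^{1/|\xi_n(s)|}\big)$. It is a probability measure on the compact space $S^{d-1}\times\Phi$. For homogeneous $f$,

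$$\int f\,dP_n=\int f(\xi_n(s),\phi_n)\,ds. \tag{11}$$

For fixed $t$, Gronwall's inequality gives

$$\|Z_t(\xi_n(\cdot),\phi_n)-\xi_n(\cdot+t)\|\le|t|e^{L|t|}\|e_n\|\to0 .$$

By compactness and scaling, for each $\eta>0$ there is $c_\eta$ with

$$|f(z',\phi)-f(z,\phi)|\le\eta|z|^2+c_\eta|z'-z|^2 .$$

These estimates and the translation invariance of the integral in (11) show that every weak limit point of $(P_n)$ satisfies (10). ∎

In an ensemble, let $\xi(t)=Z_t(z,\phi)$. By (10), $\mathbb E[u(s)u(s+t)]$ depends only on $t$. So $u$ has a spectral representation $u(t)=\int e^{j\omega t}dU(\omega)$, without centring, with a finite symmetric spectral measure $\mu$.

Since $\mathbb E|\xi(t)|^2$ is constant and $A$ is Hurwitz, $\xi(t)=-\int_0^\infty e^{As}Bu(t-s)\,ds$ in mean square. It follows that $\mu\ne0$ and $x(t)=-\int e^{j\omega t}H\,dU$. Also $\mathbb E|u(t)-u(0)|^2=O(t^2)$, so $\int\omega^2d\mu<\infty$ by Fatou's lemma. Define

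$$J_0=-\int\operatorname{Re}H\,d\mu,\qquad J_2=-\int\omega^2\operatorname{Re}H\,d\mu,\qquad\Delta(g)=-\int\operatorname{Re}[(1-\chi_g)H]\,d\mu .$$

**Lemma 10.** In every ensemble, $J_0,J_2\ge0$, and $\Delta(g)=\mathbb E\,D(y(s),(gy)(s))$ for all $s$. Moreover,

$$\operatorname{Re}(MH)=0\text{ on }\operatorname{supp}\mu,\qquad aJ_0=bJ_2=0,\qquad\Delta=0\text{ on }\operatorname{supp}\nu .$$

*Proof.* First, $J_0=\mathbb E[u(s)x(s)]\ge0$.

Let $F(v)=\int_0^v\phi-\phi(v)^2/2$. Then

$$D(v,v')=F(v')-F(v)+\phi(v)(\psi(v)-\psi(v')).$$

The function $F(Cz)$ is homogeneous, and $F$ is even when $\phi$ is odd. So the $F$ terms cancel in expectation, leaving

$$\mathbb E\,D(y(s),(gy)(s))=\mathbb E\big[u(s)(x(s)-\sigma x(s-t))\big]=\Delta(g).$$

Thus $t\mapsto\Delta(1,t)$ is a nonnegative $C^2$ function that vanishes at $0$. Its first two derivatives at $0$ give $\int\operatorname{Re}(j\omega H)\,d\mu=0$ and $J_2\ge0$. The bound on $K$ justifies Fubini's theorem in (7), and we obtain

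$$0\le\int\operatorname{Re}(MH)\,d\mu=-aJ_0-bJ_2-\int\Delta\,d\nu\le0 .$$

All the terms therefore vanish. Continuity gives the statements about supports. ∎

**Lemma 11.** If $\nu$ is finite, no ensemble has $\chi_g(\omega)=1$ for all $g\in\operatorname{supp}\nu$ and all $\omega\in\operatorname{supp}\mu$. In particular, if $\nu=0$ there is no ensemble.

*Proof.* Suppose there is one. On $\operatorname{supp}\mu$, $M$ agrees with $M_0=a+jq'\omega+b\omega^2$ for some real $q'$. There are three cases.

- If $(a,b)\ne(0,0)$, then $\operatorname{Re}(M_0H)$ is a nonzero rational function, as one sees at $0$ or at $\infty$. By Lemma 10, $\operatorname{supp}\mu$ is finite, and $J_0=0$ or $J_2=0$.
- If $a=b=0$ and $q'\neq0$, then $H$ is real on $\operatorname{supp}\mu$, and hence positive there by (2). This contradicts $J_0\ge0$.
- If $M_0\equiv0$, Lemma 6(1) gives $\operatorname{Re}H\ge0$ on $\operatorname{supp}\mu$. So $J_0=0$, and $\operatorname{supp}\mu$ lies in the finite set $\{\operatorname{Re}H=0\}$.

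In the two remaining cases, $\xi,u,x$ are almost surely finite sums of sinusoids. Then $J_0=\mathbb E[ux]$ and $J_2=\mathbb E[u'x']$ at every time, and both products are nonnegative. So almost surely $ux\equiv0$ or $u'x'\equiv0$. By analyticity, $u$ or $x$ is constant. This contradicts Lemma 8(2). ∎

### 4.3 There are no periodic trajectories

**Lemma 12.** Every periodic trajectory is zero.

*Proof.* Let $\xi\ne0$ have period $T$, and consider its ensemble. Define the subgroup

$$\Gamma=\{g:\ (gy)(s)\text{ and }y(s)\text{ lie in the same cell for almost every }s\}.$$

We claim that $\Gamma=\{\Delta=0\}$. Clearly $\Delta=0$ on $\Gamma$. Conversely, if $\Delta(g)=0$, then by Lemmas 7 and 8(1) almost every change of cell from $y(s)$ to $(gy)(s)$ is from flat to steep. But $y$ and $gy$ spend equal time per period in steep cells. So these changes occur on a null set, which proves the claim.

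Thus $\Gamma$ is closed, and it contains $(1,T)$ and $\operatorname{supp}\nu$. If $\Gamma$ were not discrete, it would contain $\{1\}\times\mathbb R$. By Fubini's theorem, $y$ would then lie almost everywhere in one cell, contradicting Lemma 8(2). So $\Gamma$ is discrete. Hence $\nu$ is finite, and $\Gamma/\langle(1,T)\rangle$ is a finite group.

Let $\bar\xi$ be the average of $g\xi$ over this finite group. Cells are convex and $\phi$ is affine on each. So $\bar\xi$ is a periodic trajectory, and $C\bar\xi(s)$ lies in the cell of $y(s)$ for almost every $s$. It is nonzero, since otherwise $y$ would lie almost everywhere in the cell of $0$.

Since $\bar\xi$ is $\Gamma$-invariant, each frequency $\omega$ in its spectrum has $\chi_g(\omega)=1$ for all $g\in\Gamma$. Its ensemble contradicts Lemma 11. ∎

### 4.4 There are no ensembles

Suppose an ensemble exists. By Lemma 11 we can choose $g=(\sigma,t)\in\operatorname{supp}\nu$ with $t\ne0$. Put $\tau=2|t|$. By Lemma 10, continuity of paths and Fatou's lemma, almost every sample trajectory satisfies

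$$D(y(s),(gy)(s))=0\ \text{ for all }s,\qquad\liminf_{N\to\infty}\frac1N\sum_{|n|\le N}|\xi(n\tau)|^2<\infty. \tag{12}$$

Fix such a trajectory, which is nonzero, and put $\rho_n=|\xi(n\tau)|>0$. By (12), $\liminf\rho_n<\infty$ both as $n\to+\infty$ and as $n\to-\infty$.

By Lemmas 7 and 8(1), for almost every $s$ the sequence $(g^ny)(s)$, $n\in\mathbb Z$, can change cell only from flat to steep. It therefore changes cell at most once. Since $g^2=(1,\pm\tau)$, the same is true of $y(s+n\tau)$. Let $I_\pm(s)$ be its eventual cells as $n\to\pm\infty$.

**Step 1: reduction to a positively homogeneous nonlinearity.** Consider the averages

$$\frac1N\sum_{n=0}^{N-1}\xi(s+n\tau),\qquad0\le s\le\tau,$$

along a sequence of $N$ on which the means in (12) are bounded. They are uniformly bounded and uniformly Lipschitz. Their endpoint values differ by $(\xi(N\tau)-\xi(0))/N\to0$. Let $\bar\xi$ be a uniform limit of a subsequence.

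For almost every $s$, the point $C\bar\xi(s)$ lies in $\overline{I_+(s)}$, where $\phi$ is affine. The corresponding averages of $u(s+n\tau)$ therefore converge to $\phi(C\bar\xi(s))$. By dominated convergence in the integral equation, $\bar\xi$ extends to a periodic trajectory. Lemma 12 gives $\bar\xi=0$, so $0\in\overline{I_+(s)}$. In the same way, $0\in\overline{I_-(s)}$.

Hence, for almost every $s\in\mathbb R$, $y(s)$ lies in an open cell whose closure contains $0$. By Lemma 8(2) there must be two such cells. They meet at $0$, and by maximality one is flat and the other is steep. This is impossible for odd $\phi$, which finishes the odd case.

In the general case, $\xi$ is now a trajectory for $\phi_0(v)=\max(v,0)$ or for $\phi_0(v)=\min(v,0)$. Moreover, for almost every $s$, the sign of $y(s+n\tau)$ is eventually constant in each direction.

**Step 2: $\xi$ decays exponentially in both time directions.** We use an averaging argument of Perron–Frobenius type. Suppose $\rho_n$ does not decay exponentially as $n\to+\infty$. Then there are integers $m_i<n_i$, with $m_i\to\infty$, such that

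$$\frac{\rho_{m_i}+\rho_{n_i}}{R_i}\to0,\qquad R_i=\sum_{m_i\le n<n_i}\rho_n .$$

To see this when $\sum_{n\ge0}\rho_n=\infty$, take $m_i=i$ and take $n_i$ far out along a subsequence on which $\rho_n$ is bounded. When the sum is finite, let $T_m=\sum_{n\ge m}\rho_n$. Then $\liminf\rho_m/T_m=0$, since otherwise $T_m$ would decay geometrically. Choose $m_i$ accordingly, and then take $n_i$ large.

The functions

$$\eta_i(s)=R_i^{-1}\sum_{m_i\le n<n_i}\xi(s+n\tau),\qquad 0\le s\le\tau,$$

are bounded by $e^{L\tau}$ and uniformly Lipschitz. A subsequence converges uniformly to some $\eta$ with $\eta(0)=\eta(\tau)$.

Let $W_i\subset[0,\tau]$ be the set of $s$ for which the signs of $y(s+n\tau)$, $n\ge m_i$, are not all equal. Then $|W_i|\to0$. Off $W_i$, both $\phi_0$ and the absolute value commute with the sum defining $C\eta_i$. Passing to the limit in the integral equation shows that $\eta$ extends to a periodic trajectory for $\phi_0$.

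By Lemma 8(1), positive homogeneity and compactness of the unit sphere, there is $c_0>0$ such that every trajectory for $\phi_0$ satisfies $\int_0^\tau|y|\ge c_0|\xi(0)|$. Therefore

$$\int_0^\tau|C\eta_i|\ge c_0-|C|e^{L\tau}|W_i| .$$

So $\eta\ne0$, contradicting Lemma 12. The argument for $n\to-\infty$ is the same.

**Step 3: the contradiction.** Now $\xi\in L_2$. Apply the construction in Lemma 9 with $\xi_n=\xi/\|\xi\|$, $\phi_n=\phi_0$ and $e_n=0$. By (11), it gives an ensemble whose spectral measure is a positive multiple of $|\hat u(\omega)|^2d\omega$.

By Step 2, $\hat u$ is real analytic. By Lemma 8(2), it is not identically zero. So the spectral measure has support $\mathbb R$, and Lemma 10 gives $\operatorname{Re}(MH)\equiv0$. This contradicts Lemma 6(3).

Hence no ensemble exists. Lemma 9 gives (9), and Theorem 3 follows. ∎
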